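\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{property}{Property}

\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\slack}{\operatorname{slack}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\Batch}{\textsc{Batch}}
\newcommand{\Bootstrap}{\textsc{Bootstrap}}
\newcommand{\Liquidationist}{\textsc{Liquidationist}}
\newcommand{\Hybrid}{\textsc{Hybrid}}
\setlist{itemsep=0.2ex,topsep=0.7ex}

\begin{document}

\title{A Simpler Scaling Algorithm for\\ Weighted Matching in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

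\begin{abstract}
We give a short proof of the theorem of Duan, Pettie, and Su that a maximum (or minimum) weight perfect matching in a general graph can be found deterministically in $O(m\sqrt{n}\log(nN))$ time, for $n$ vertices, $m$ edges, and integer weights of magnitude at most $N$. The original proof takes apart the small blossoms of the previous scale using Gabow's machinery of major paths and shells. We replace that machinery by a recursive call. After an elementary reduction to weights polynomial in $n$, two levels of recursion suffice.
\end{abstract}

\section{Introduction}

Edmonds~\cite{Ed65a,Ed65b} showed in 1965 that weighted matching in general graphs is solvable in polynomial time, and his algorithm can now be run in $O(mn+n^2\log n)$ time~\cite{G18}. For integer weights one can do better by scaling. Gabow~\cite{G85} and Gabow and Tarjan~\cite{GT91} gave the first scaling algorithms for general graphs, and Duan, Pettie, and Su~\cite{DPS} reached the bound of the classical bipartite algorithm~\cite{GT89}. See Table~\ref{tab}.

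\begin{theorem}[Duan, Pettie, and Su]\label{thm:main}
Given a graph with integer edge weights of magnitude at most $N$, a matching of maximum (or minimum) weight among those of maximum cardinality can be found deterministically in $O(m\sqrt n\log(nN))$ time. In particular, so can an optimum perfect matching, when there is one.
\end{theorem}

Two algorithms appear in~\cite{DPS}. \Liquidationist{} is simple, but misses this bound on sparse graphs. \Hybrid{} attains it by incorporating Gabow's 1985 algorithm, and the authors ask for an equally fast algorithm with the simplicity of the first. Gabow~\cite{G20} later simplified the analysis of~\cite{GT91}, but that algorithm remains slower by a factor of $\sqrt{\log n}$. The recent faster algorithms for general graphs~\cite{LLZ26,OAI26} address the unweighted problem.

In this paper we prove Theorem~\ref{thm:main} with a variant of \Liquidationist{} that calls itself. No lemma of~\cite{DPS} is assumed. Apart from textbook properties of blossoms, we import three linear-time subroutines (Facts~\ref{fact:paths}, \ref{fact:union}, and~\ref{fact:split}), all of which \Hybrid{} uses as well.

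\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Algorithm & Time & Treatment of old blossoms\\\hline
Gabow~\cite{G85} & $mn^{3/4}\log N$ & major paths, shells\\
Gabow \& Tarjan~\cite{GT91} & $m\sqrt{n\alpha(m,n)\log n}\,\log(nN)$ & major paths, shells\\
\Liquidationist~\cite{DPS} & $(m+n\log n)\sqrt n\log(nN)$ & liquidation\\
\Hybrid~\cite{DPS} & $m\sqrt n\log(nN)$ & liquidation, major paths, shells\\\hline
this paper & $m\sqrt n\log(nN)$ & liquidation, recursion\\\hline
\end{tabular}
\caption{\label{tab}Deterministic scaling algorithms for weighted matching in general graphs.}
\end{table}

\subsection{Terminology}

Graphs $G=(V,E)$ are simple and have no isolated vertices, so $n\le 2m$. For a matching $X$, let $F(X)$ be the set of \emph{free} vertices, those that $X$ does not cover. A path is \emph{alternating} if its edges are matched and unmatched in turn, and \emph{augmenting} if in addition it joins two free vertices. To \emph{flip} a path is to exchange its matched and unmatched edges. We write $f(S)=\sum_{x\in S}f(x)$, and $E(B)$ for the set of edges with both ends in $B$. A \emph{maximum weight matching} may have any cardinality. As in~\cite{DPS}, the model is a word RAM whose words can hold a vertex name or an edge weight.

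\subsection{Scaling Algorithms}

A scaling algorithm reads the weights one bit at a time and starts each scale from the doubled dual solution of the last. In a general graph the difficulty is that the old blossoms still carry dual values but need not be blossoms for the new matching.

\Liquidationist{} deals with them using a size threshold $\tau$. The duals of the blossoms larger than $\tau$ sum to $O(n)$, so these blossoms can be \emph{liquidated}: their duals are moved onto their vertices. The small blossoms are repaired by $O(\tau)$ rounds of Edmonds' search. Then $\tau$ dual adjustments leave $O(n/\tau)$ vertices free, and these are set aside until the last scale is over. A scale thus costs $O(\tau+n/\tau)$ searches, each taking slightly more than linear time. To absorb the excess one wants $\tau$ well above $\sqrt n$, and hence a faster repair of the small blossoms. This is what Gabow's algorithm does in \Hybrid, and it is the most intricate part of that proof.

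Three observations let us do without it.
\begin{enumerate}
\item Liquidate the large blossoms and subtract the vertex duals from the weights. Every edge that remains positive lies inside a small blossom, and the repair is just a maximum weight matching problem on those edges. So if maximum weight matching is the problem we set out to solve, the repair is a collection of smaller instances of it.
\item We can afford to solve these instances from scratch. Take $\tau\approx n^{2/3}$ and ignore logarithms. Edmonds' algorithm spends time $n$ per edge. Using it for the repair gives an algorithm that spends $n^{2/3}$ per edge. Using \emph{that} algorithm for the repair costs $n^{4/9}$ per edge, which is less than $\sqrt n$.
\item Each level of recursion pays again for the number of scales. This is harmless when the weights are polynomial in $n$, and the general problem reduces to $O(\log_n(nN))$ instances of that kind by truncating large duals.
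\end{enumerate}

The skeleton of our scale is due to Duan, Pettie, and Su: the threshold, liquidation, and the postponement of the last augmentations. Lemmas~\ref{lem:large} and~\ref{lem:count} adapt their analysis. Augmenting first in batches and then one path at a time is from~\cite{GT89,GT91}, as is relaxed complementary slackness (see also~\cite{B88}), which we express as a small bonus on edge weights. The truncation applies Tardos's principle~\cite{T85} that a constraint with a large dual value is tight at every optimum. Our contribution is the recursion and the way these pieces are combined around it.

\subsection{Organization}

Section~\ref{sec:primer} reviews duals, blossoms, and Edmonds' search. Section~\ref{sec:boot} presents the recursive algorithm, and Section~\ref{sec:weights} the weight reduction and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:impl} supplies the known implementation of Edmonds' search. Section~\ref{sec:concl} lists some open problems.

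\section{A Matching Primer}\label{sec:primer}

The dual of Edmonds' linear program has a variable $y(u)\ge0$ for each vertex and a variable $z(B)\ge 0$ for each odd set of at least three vertices. Put
\[
yz(u,v)=y(u)+y(v)+\sum_{B\supseteq\{u,v\}}z(B),
\qquad
D=y(V)+\sum_B z(B)\floor{|B|/2}.
\]
Summing $yz$ over the edges of an arbitrary matching $X$ gives
\begin{equation}\label{eq:gap}
D-w(X)\;=\;y(F(X))+\sum_B z(B)\bigl(\floor{|B|/2}-|X\cap E(B)|\bigr)+\sum_{e\in X}\bigl(yz(e)-w(e)\bigr).
\end{equation}
The duals \emph{dominate} $w$ if $yz(e)\ge w(e)$ for all $e$. In that case every term on the right is nonnegative, so
\begin{equation}\label{eq:weak}
w(X)+y(F(X))\le D\qquad\text{for every matching $X$.}
\end{equation}

Fix a matching $M$. Each vertex is a trivial \emph{blossom} and is its own \emph{base}. Let $C_0,\dots,C_{\ell-1}$ be disjoint blossoms, with $\ell\ge3$ odd, and let $e_j$ join $C_j$ to $C_{j+1\bmod \ell}$, where exactly the $e_j$ with $j$ odd are in $M$. Then $B=\bigcup_jC_j$ is a blossom with \emph{children} $C_j$ and with the base of $C_0$. Its \emph{blossom edges} are the $e_j$ and those of its children. Note that $|M\cap E(B)|=\floor{|B|/2}$. Each $v\in B$ is joined to the base by an alternating path $P(v,B)$ of even length, made of blossom edges: go around the cycle from the child containing $v$ to $C_0$ on the side of even length, and cross each child recursively.

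We maintain a nested family $\Omega$ of nontrivial blossoms, outside of which $z$ is zero. The maximal blossoms, including the trivial ones, partition $V$, and we call them \emph{nodes}. An alternating path in the graph of contracted nodes lifts to $G$ by means of the paths $P(v,B)$. Flipping a lifted augmenting path, or a lifted even path from a free vertex, moves some bases but leaves every member of $\Omega$ a blossom~\cite{Ed65a}.

\subsection{Complementary Slackness with Bonuses}

We keep exact complementary slackness throughout, but for slightly perturbed weights. Each edge has a \emph{bonus} $\beta(e)$. Let $\slack(e)=yz(e)-w(e)-\beta(e)$, and call $e$ \emph{tight} if its slack is zero. A vertex is \emph{active} if it is free and has $y>0$.

\begin{property}\label{prop}
Let $w$ take even values. The tuple $(M,\Omega,y,z,\beta)$ is a \emph{state} for $w$ if the following hold.
\begin{enumerate}
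\item \emph{Granularity.} The $y(u)$ and $z(B)/2$ are nonnegative integers, and $\beta(e)\in\{0,2\}$.
\item \emph{Slackness.} No slack is negative. Matched edges and blossom edges are tight.
\item \emph{Parity.} The $y$-values of the active vertices are all even or all odd.
\end{enumerate}
\end{property}

The duals of a state dominate $w$, so (\ref{eq:weak}) applies. If $A$ is the set of active vertices, then (\ref{eq:gap}) with $X=M$ gives
\begin{equation}\label{eq:near}
D=w(M)+y(A)+\beta(M)\le w(M)+y(A)+n.
\end{equation}
A state is \emph{final} if $A=\emptyset$. Its matching is then within $n$ of the maximum weight.

\subsection{Edmonds' Search}

Figure~\ref{fig:search} shows Edmonds' search~\cite{Ed65b} for the weights $w+\beta$. It grows a forest of nodes labeled \emph{outer} and \emph{inner}. A vertex has the label of its node.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}\small
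$\Search(k)$ \hfill \emph{Precondition: some vertex is active.}

\smallskip
Make each node that contains an active vertex an outer root. Repeat the steps below, using the last only when no other applies. Stop after an Augment step or after the $k$th Adjust step.
\begin{itemize}
\item \emph{Grow.} A tight edge joins an outer node to an unlabeled node whose base is matched. Attach that node as inner, and the node matched to it as outer.
\item \emph{Shrink.} A tight edge joins two outer nodes of one tree. Make the cycle it closes an outer blossom with $z=0$.
\item \emph{Expand.} An inner nontrivial blossom has $z=0$. Remove it from $\Omega$. Put the even path of children from its entry to its base in the forest, labeled inner, outer, \dots, inner. Leave the other children unlabeled.
\item \emph{Augment.} If a tight edge joins an outer node to an outer node of another tree, or to an unlabeled node whose base is free, flip the resulting augmenting path. Otherwise, if an outer vertex $v$ has $y(v)=0$, flip the even path from the free vertex of its tree to $v$.
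\item \emph{Adjust.} Subtract 1 from $y$ on outer vertices and add 1 on inner vertices. Add 2 to $z$ on nontrivial outer nodes and subtract 2 on nontrivial inner nodes.
\end{itemize}
\end{minipage}}
\caption{\label{fig:search}Edmonds' search, limited to $k$ dual adjustments.}
\end{figure}

\begin{lemma}\label{lem:search}
\Search{} preserves Property~\ref{prop} and makes no vertex active. If it stops by augmenting, fewer vertices are active than when it began. Each adjustment lowers $y$ by exactly 1 on active vertices and by at most 1 elsewhere, and it raises $z$ only on disjoint blossoms, by 2 each.
\end{lemma}

\begin{proof}
The first four steps use only tight edges and do not change $yz$. When Adjust is reached, outer vertices have $y\ge1$ and nontrivial inner nodes have $z\ge2$, so the duals stay nonnegative. Slack does not change inside a node, between an inner and an outer node, or between unlabeled nodes. This covers the matched, blossom, and forest edges. Slack falls by 1 between an outer and an unlabeled node, by 2 between distinct outer nodes, and nowhere else. No such edge is tight. Moreover, the ends of a tight edge have $y$-values of equal parity, and every outer vertex is linked to an active one by tight edges. Hence an edge between outer nodes has even slack, and no slack becomes negative.

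Active vertices are outer, inactive free vertices stay unlabeled, and Augment frees only a vertex with $y=0$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:time}
$\Search(k)$ takes $O(m)$ time if $k=O(n)$, and $\Search(\infty)$ takes $O(m\log n)$ time.
\end{lemma}

This is proved in Section~\ref{sec:impl}. When many vertices are active we augment in batches, with the help of a standard tool of cardinality matching.

\begin{fact}[{\cite[\S8]{GT91}, \cite[\S4]{G17}}]\label{fact:paths}
Given a graph and a matching, a maximal set of vertex-disjoint augmenting paths can be found in linear time.
\end{fact}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}\small
\Batch \hfill \emph{Precondition: $y(u)>0$ for every vertex $u$.}
\begin{enumerate}
\item While some nontrivial node has $z=0$, remove it from $\Omega$. Then set $\beta(e)\leftarrow0$ on every unmatched edge that joins two nodes.
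\item Let $\widehat G$ be the graph of tight edges with the nodes contracted. Find a maximal set $\Psi$ of disjoint augmenting paths in $\widehat G$, lift them, and flip them.
\item For each node on a path of $\Psi$, add 1 to $y$ on its vertices and, if it is nontrivial, subtract 2 from its $z$-value. Set $\beta(e)\leftarrow2$ on the newly matched edges between these nodes.
\item If a free vertex remains, call $\Search(1)$.
\end{enumerate}
\end{minipage}}
\caption{\label{fig:batch}A batch of augmentations followed by one dual adjustment.}
\end{figure}

\begin{lemma}\label{lem:batch}
\Batch{} (Figure~\ref{fig:batch}) takes $O(m)$ time, preserves Property~\ref{prop}, and frees no vertex. Its first three steps raise no $z$-value and change $y$ only by raising it on matched vertices. If a free vertex remains, its last step makes exactly one adjustment.
\end{lemma}

\begin{proof}
Steps 1 and 2 clearly preserve Property~\ref{prop}. In Step 3 the $z$-values being lowered are at least 2, and slacks inside nodes do not change. A newly matched edge between nodes gains 2 in both $yz$ and $\beta$, so it stays tight. Every other edge leaving a node of $\Psi$ is unmatched and gains slack.

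The union $U$ of the nodes of $\Psi$ now has no free vertex, and no tight edge leaves it. So before its first adjustment the search never enters $U$. Nor does it expand anything, since the other old blossoms it can label have $z>0$. All free vertices are active and $y>0$ everywhere, so an Augment step would have to join two trees. That would give an augmenting path of $\widehat G$ disjoint from $\Psi$, contrary to maximality. The search therefore reaches its adjustment. The time bound follows from Fact~\ref{fact:paths} and Lemma~\ref{lem:time}.
\end{proof}

\section{The \Bootstrap{} Algorithm}\label{sec:boot}

Fix an integer $L\ge1$. A \emph{solver} takes a graph with at most $2^L$ vertices and even weights in $[0,2^L]$, and returns a final state. It has \emph{rate} $g$, a nondecreasing function, if it runs in $O(m\,g(n))$ time. The hidden constant may not depend on $L$.

Edmonds' algorithm is a solver. Start from $M=\Omega=\emptyset$, $\beta=0$, $y=2^L$, and call $\Search(\infty)$ until no vertex is active. There are at most $n$ calls, so the rate is $Ln$.

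Figure~\ref{fig:boot} turns any solver $S$ into a new one. Its parameters are the even numbers
\[
s=2\ceil{n^{1/2}}\quad\le\quad\tau=2\ceil{n^{2/3}}.
\]
A blossom is \emph{large} if it has more than $\tau$ vertices, and \emph{small} otherwise. Scale $i$ uses the weights $w_i=2\floor{w/2^{L-i+1}}$. Thus $w_0=0$, $w_L=w$, and
\begin{equation}\label{eq:scale}
2w_{i-1}\le w_i\le 2w_{i-1}+2.
\end{equation}
Primes refer to the state at the end of scale $i-1$, and $t$ counts the adjustments made so far in Steps 3 and 4 of scale $i$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}\small
$\Bootstrap_S(G,w)$
\begin{itemize}
\item Start with $M=\Omega=\emptyset$, $y=0$, $\beta=0$, which is a state for $w_0$.
\item For $i=1,\dots,L$, compute a state for $w_i$ as follows.
\begin{enumerate}
\item \textbf{Scaling and Liquidation.} For each vertex $u$ let
\[
p(u)=2y'(u)+2+\sum_{\text{large }B\ni u}z'(B),\qquad q(u)=\max\{p(u),s\}.
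\]
\item \textbf{Recursion.} Let $H$ consist of the edges on which $w_i(u,v)-q(u)-q(v)$ is positive, with that number as weight. Run $S$ on each connected component of $H$. Take the union of the resulting states, with $y$ and $\beta$ zero outside $H$, and add $q$ to $y$.
\item \textbf{Batched Augmentation.} While $t<s$ and some vertex is active, call \Batch.
\item \textbf{Single Augmentation.} While $t<\tau$ and some vertex is active, call $\Search(\tau-t)$.
\end{enumerate}
\item \textbf{Finalization.} While some vertex is active, call $\Search(\infty)$.
\end{itemize}
\end{minipage}}
\caption{\label{fig:boot}The \Bootstrap{} algorithm, built on a solver $S$.}
\end{figure}

Step 2 discards the old matching, blossoms, and bonuses, so only the numbers $p(u)$ pass from one scale to the next. Raising $p$ to $q$ keeps the vertex duals positive for the calls to \Batch.

\subsection{Correctness}

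\begin{lemma}\label{lem:small}
The duals consisting of $p$ on the vertices and $2z'$ on the small blossoms of $\Omega'$ dominate $w_i$. Consequently, each component of $H$ has at most $\tau$ vertices.
\end{lemma}

\begin{proof}
For an edge $(u,v)$, by (\ref{eq:scale}) and the definition of $p$,
\[
w_i(u,v)\le 2\,y'z'(u,v)+2\le p(u)+p(v)+\sum_{\text{small }B\supseteq\{u,v\}}2z'(B).
\]
Since $q\ge p$, each edge of $H$ lies inside a small blossom. The maximal small blossoms are disjoint, so each component of $H$ lies inside one of them.
\end{proof}

\begin{lemma}\label{lem:correct}
After Step 2, and after every call in Steps 3 and 4, the algorithm holds a state for $w_i$ in which $y(u)\ge q(u)-t$ for all $u$, with equality if $u$ is active. Hence $\Bootstrap_S$ is a solver.
\end{lemma}

\begin{proof}
Both $p$ and $q$ are even and positive, so the weights of $H$ are legal inputs for $S$. After Step 2 each edge of $H$ has the slack that $S$ gave it. Every other edge has $w_i(u,v)\le q(u)+q(v)\le yz(u,v)$. The states returned by $S$ are final, so every free vertex has $y=q$, which is even. This proves the claim for $t=0$.

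While $t<s$ we have $y\ge q-t>0$, which is the precondition of \Batch. By Lemmas~\ref{lem:search} and~\ref{lem:batch} each call preserves the claim. Finalization then produces a final state for $w_L=w$.
\end{proof}

\subsection{Running Time}

\begin{lemma}\label{lem:large}
At the end of each scale, $\sum_{\mathrm{large}\ B}z(B)\le 2n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small} there are no large blossoms after Step 2. Each of the at most $\tau$ adjustments that follow adds 2 to at most $n/\tau$ large blossoms.
\end{proof}

The next lemma compares the old and new solutions by testing each matching against the other's duals.

\begin{lemma}\label{lem:count}
After any call in Steps 3 and 4 that ends with $t\ge s$, the set $A$ of active vertices satisfies $|A|\le|A'|+7n/t$.
\end{lemma}

\begin{proof}
An active vertex has $q(u)>t\ge s$ by Lemma~\ref{lem:correct}, and so $q(u)=p(u)$. Thus $p-y\le t$ on all vertices, with equality on $A$.

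Because $|B|=2\floor{|B|/2}+1$ for every blossom, the duals of Lemma~\ref{lem:small} have objective value $2D'+2n+\sum_{\text{large }B}z'(B)$. This is at most $2D'+4n$ by Lemma~\ref{lem:large}. Therefore
\begin{align*}
w_i(M)+p(A)&\le 2D'+4n &&\text{by (\ref{eq:weak}) for these duals,}\\
&\le 2w_{i-1}(M')+2y'(A')+6n &&\text{by (\ref{eq:near}) for the old state,}\\
&\le w_i(M')+p(A')+6n &&\text{by (\ref{eq:scale}) and $2y'\le p$.}
\end{align*}
On the other hand, (\ref{eq:weak}) and (\ref{eq:near}) for the current state give
\[
w_i(M')+y(A')\le D\le w_i(M)+y(A)+n.
\]
Adding the two inequalities cancels the weights and leaves
\[
t|A|=(p-y)(A)\le(p-y)(A')+7n\le t|A'|+7n.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:boot}
If $S$ has rate $g$, then $\Bootstrap_S$ has rate $L\bigl(g(\tau)+\sqrt n+Ln^{1/3}\bigr)$.
\end{theorem}

\begin{proof}
A scale ends with $t=\tau$ or with no active vertex. By Lemma~\ref{lem:count} and induction, at most $7in/\tau=O(Ln^{1/3})$ vertices are active after scale $i$. So Finalization takes $O(Ln^{1/3}\cdot mL)$ time.

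Within a scale, Step 1 takes linear time, by a top-down pass over $\Omega'$. Step 2 takes $O(m+m\,g(\tau))$ time by Lemma~\ref{lem:small}. Step 3 makes at most $s$ calls. It ends with $t=s$ or with no active vertex, so by Lemma~\ref{lem:count} it leaves at most $|A'|+7n/s=O(Ln^{1/3}+\sqrt n)$ vertices active. Every call in Step 4 except the last reduces that number. Each call in Steps 3 and 4 takes $O(m)$ time, and summing over the $L$ scales gives the stated rate.

All numbers have $O(L)$ bits. Indeed, tightness bounds $z$, and $y$ on matched vertices, by $2^L+2$. Free vertices have $y\le q$, and $q\le 2y'+O(n)$ by Lemma~\ref{lem:large}.
\end{proof}

\begin{corollary}\label{cor:poly}
There is a solver of rate $L\sqrt n+L^3n^{4/9}$. For $L=O(\log n)$ it runs in $O(m\sqrt n\log n)$ time.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:boot} applied to Edmonds' algorithm, of rate $Ln$, gives a solver of rate $L^2n^{2/3}$. Apply the theorem again to that solver.
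\end{proof}

\section{Reducing the Weights}\label{sec:weights}

We may assume $n\ge6$. In this section $n$ and $m$ stay fixed as upper bounds while edges and isolated vertices are deleted. We use the solver of Corollary~\ref{cor:poly} with $L=\ceil{\log_2(2n^5)}$.

\begin{lemma}\label{lem:reduce}
Let $w$ be positive integer weights with maximum $W>n^4$. In $O(m\sqrt n\log n)$ time we can compute integer weights $w^*\le W/n$ that have the same maximum weight matchings as $w$.
\end{lemma}

\begin{proof}
Let $\delta=\ceil{W/n^4}$ and $\tilde w=2\ceil{w/(2\delta)}$. Then $\tilde w\le n^4+2$ and $w\le\delta\tilde w\le w+2\delta$. Run the solver on $\tilde w$, let $M$ be its matching, and let $y,z$ be its duals multiplied by $\delta$. These dominate $w$, and by (\ref{eq:near}) their objective satisfies
\[
D\le\delta\tilde w(M)+\delta n\le w(M)+2\delta n.
\]
Put $K=3\delta n$. Truncate the duals at $K$, and change the weights so that every edge keeps its excess:
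\[
y^*=\min\{y,K\},\qquad z^*=\min\{z,K\},\qquad w^*(e)=y^*z^*(e)-\bigl(yz(e)-w(e)\bigr).
\]
Let $D^*$ be the objective of $y^*,z^*$. For a matching $X$, expand both $D-w(X)$ and $D^*-w^*(X)$ by (\ref{eq:gap}). All terms are nonnegative, the edge terms agree, and each dual has the same nonnegative integer coefficient in both sums. If some truncated dual has a positive coefficient, both sums are at least $K$. Otherwise they are equal. Since $D-w(M)<K$, the two sums are minimized by the same matchings.

An edge lies in at most $n/2$ nested blossoms, so
\[
w^*(e)\le(2+n/2)K\le3\delta n^2\le 6W/n^2\le W/n.
\]
All values $yz(e)$ and $y^*z^*(e)$ can be found in $O(m\log n)$ time, using nearest common ancestors in the blossom forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the minimum version, negate the weights. Then add $nN$ to every weight, where $N\ge1$. The weights become positive and a matching with more edges is always heavier, so it suffices to find a maximum weight matching.

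While the largest weight exceeds $n^4$, apply Lemma~\ref{lem:reduce} and delete the edges whose new weight is not positive. An optimum matching of the new instance is optimum for the old one, and there are $O(\log_n(nN))$ rounds. Finally run the solver on $2n\cdot w$, where $w\le n^4$ is the current weight function. By (\ref{eq:weak}) and (\ref{eq:near}) its matching is within $n$ of the optimum. All matchings now have weights divisible by $2n$, so it is optimum. The total time is $O(\log_n(nN)\cdot m\sqrt n\log n)=O(m\sqrt n\log(nN))$.
\end{proof}

\section{Implementing Edmonds' Search}\label{sec:impl}

It remains to prove Lemma~\ref{lem:time}. Nothing in this section is new. The method is Gabow's~\cite{G85,G18}, in the form worked out in~\cite[\S5]{DPS}.

\subsection{The Data Structures}

We need a priority queue and the following two word RAM structures.

\begin{fact}[Incremental-tree set union~\cite{GT85}]\label{fact:union}
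Suppose a tree grows by the addition of leaves, each starting as a singleton set. Any $r$ operations that add a leaf, unite the sets at the ends of a tree edge, or find the set of a vertex take $O(r)$ time in total.
\end{fact}

\begin{fact}[Split-findmin~\cite{G85,Th99}]\label{fact:split}
Suppose a list of $n$ items, with integer keys that are initially $\infty$, is partitioned into intervals. Any $r$ operations that split an interval, decrease a key, find the interval of an item, or find an item of least key in an interval take $O(n+r)$ time in total.
\end{fact}

\subsection{Implementation Details}

Write $w$ for $w+\beta$, and $y_0$ for the vertex duals at the start of the search. The \emph{time} $t$ is now the number of adjustments made in this search. An outer vertex stays outer, so each node that is not outer was already a blossom at the start. Order the vertices so that those blossoms are intervals, and keep the nodes that are not outer in the split-findmin structure. An Expand step splits an interval into its children.

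\paragraph{Duals.}
For an outer vertex $u$ the number $a(u)=y(u)+t$ is constant, and we record it when $u$ becomes outer. The vertices $v$ of any other node $B$ have always shared a label, so $y(v)=y_0(v)+d(B)$, where $d(B)$ is the time they have spent as inner vertices. Children inherit $d$ on expansion. Between changes of label, $d$ and $z$ are linear in $t$, so a time stamp on each node gives their values in constant time.

\paragraph{Scheduling.}
The queue holds future steps, keyed by time. When $u$ becomes outer, we schedule an Augment step at time $a(u)$ and scan each edge $(u,v)$.
\begin{itemize}
\item If $v$ is in another outer node, we schedule the edge at time $(a(u)+a(v)-w(u,v))/2$, when it becomes tight.
\item If $v$ is not outer, we lower its key to $a(u)+y_0(v)-w(u,v)$, if that is smaller, and remember the edge.
\end{itemize}
In the second case the slack of the edge is the offered key plus $d(B)-t$, where $B$ is the node of $v$. So the first edge from an outer vertex into an unlabeled node $B$ becomes tight at time $d(B)$ plus the least key in $B$. We schedule that edge whenever an unlabeled node appears or its least key falls. When a nontrivial blossom $B$ becomes inner, we schedule its expansion at time $t+z(B)/2$.

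We repeatedly remove the earliest entry, advance $t$ to it, and perform its step if the step still applies. If no entry is earlier than $k$, we advance $t$ to $k$ and stop. Each edge is scanned at most twice and $O(n)$ nodes ever exist, so there are $O(m)$ entries. An array of $k$ buckets processes them in $O(m+k)$ time, and a binary heap in $O(m\log n)$ time.

\paragraph{Outer nodes.}
These are kept as sets of a tree $T$ as in Fact~\ref{fact:union}, which starts as a dummy root adjacent to the active vertices. When Grow enters an unlabeled node $B$ by an edge $(u,v)$, we add to $T$ that edge, the path $P(v,B)$, and the matched edge at the base of $B$. Whenever a node becomes outer, we hang its missing vertices as leaves from a vertex it already has in $T$, and unite all its vertices.

The following invariant makes these operations legal. Forest edges belong to $T$, an outer node spans a subtree of $T$, an inner node $B$ entered at $v$ meets $T$ in $P(v,B)$, and unlabeled nodes miss $T$. Expand preserves the invariant, because $P(v,B)$ crosses exactly the children that receive labels, each along a path of the same form. Shrink preserves it by uniting along the forest edges of the cycle.

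To generate $P(v,B)$, climb from $v$ to $B$ in the blossom forest, walk the even side of each cycle, and recurse in the other children met. The cost is linear in the number of blossoms that meet the path. Each blossom meets $T$ for the first time only once, so the total is $O(n)$. Shrink finds its cycle by climbing the search forest from the two ends in turn, in time linear in the length of the cycle. These lengths sum to $O(n)$, as do the numbers of children in all Expand steps. Detecting an edge between two trees, flipping a path, and writing out the duals happen once and take $O(n)$ time. This proves Lemma~\ref{lem:time}.\qed

\section{Conclusion}\label{sec:concl}

The bound $O(m\sqrt n\log(nN))$ does not require any procedure for dismantling old blossoms gradually. The large ones can be liquidated, and the small ones serve only to confine the recursive calls. Our bound is the same as that of~\cite{DPS}, and we make no claim about practical speed. We end with two questions.
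\begin{itemize}
\item Step 4 of \Bootstrap{} is the only place where blossoms must be expanded within a linear-time search. Can it be avoided, and the split-findmin structure with it?
\item When $L=O(\log n)$, the recursive calls and Finalization cost only $\tilde O(mn^{4/9})$, so the bottleneck is Steps 3 and 4. Can the new techniques for cardinality matching~\cite{LLZ26,OAI26} speed up those steps?
\end{itemize}

\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}

\bibitem{B88} D.~P. Bertsekas. The auction algorithm: A distributed relaxation method for the assignment problem. \emph{Ann. Oper. Res.} 14:105--123, 1988.

\bibitem{DPS} R.~Duan, S.~Pettie, and H.-H. Su. Scaling algorithms for weighted matching in general graphs. \emph{ACM Trans. Algorithms} 14(1), 2018. Preliminary version in SODA 2017. arXiv:1411.1919.

\bibitem{Ed65a} J.~Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.} 17:449--467, 1965.

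\bibitem{Ed65b} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards} 69B:125--130, 1965.

\bibitem{G85} H.~N. Gabow. A scaling algorithm for weighted matching on general graphs. In \emph{Proc. 26th FOCS}, pages 90--100, 1985.

\bibitem{G17} H.~N. Gabow. The weighted matching approach to maximum cardinality matching. \emph{Fundamenta Informaticae} 154:109--130, 2017. arXiv:1703.03998.

\bibitem{G18} H.~N. Gabow. Data structures for weighted matching and extensions to $b$-matching and $f$-factors. \emph{ACM Trans. Algorithms} 14(3), 2018.

\bibitem{G20} H.~N. Gabow. A weight-scaling algorithm for $f$-factors of multigraphs. arXiv:2010.01102, 2020.

\bibitem{GT85} H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. Syst. Sci.} 30(2):209--221, 1985.

\bibitem{GT89} H.~N. Gabow and R.~E. Tarjan. Faster scaling algorithms for network problems. \emph{SIAM J. Comput.} 18(5):1013--1036, 1989.

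\bibitem{GT91} H.~N. Gabow and R.~E. Tarjan. Faster scaling algorithms for general graph-matching problems. \emph{J. ACM} 38(4):815--853, 1991.

\bibitem{LLZ26} G.~Z. Li, J.~Li, and J.~Zhang. Maximum cardinality matching in $n^{2+o(1)}$ time. arXiv:2610.40591, 2026.

\bibitem{OAI26} OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{T85} \'E.~Tardos. A strongly polynomial minimum cost circulation algorithm. \emph{Combinatorica} 5(3):247--255, 1985.

\bibitem{Th99} M.~Thorup. Undirected single-source shortest paths with positive integer weights in linear time. \emph{J. ACM} 46(3):362--394, 1999.

\end{thebibliography}

\end{document}
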